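# Dual decompositions of 4-manifolds: classification up to deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quinn showed that if a closed smooth 4-manifold is divided into two handlebodies with handles of index $\le 2$, then deformations of one side can give the other any spine its chain complex allows. We strengthen the conclusion from homotopy deformation of a spine to smooth isotopy of the whole decomposition. Two decompositions are related by deformations of one side exactly when the spines of that side are Andrews–Curtis equivalent over the ambient manifold. When both sides may be deformed, the chain complex over a group $\Gamma$ is a complete invariant, and the same holds at each stage of the solvable tower. An intersection form shows that both sides must be used whenever $\Gamma$ is larger than the ambient fundamental group.

## 1. Introduction

Let $N$ be a closed connected smooth 4-manifold, with $\pi=\pi_1N$. A *dual decomposition* $N=M\cup W$ divides it along a 3-manifold into two handlebodies with handles of index $\le2$. Given an epimorphism $\Gamma\to\pi$, a *$\Gamma$-decomposition* also carries a lift of $\pi_1W\to\pi$ to an epimorphism $\pi_1W\to\Gamma$. Quinn [Q1, Q2] studied a move, guided by a capped surface, that deforms $M$ and preserves the $\mathbb Z[\Gamma]$ chains of $W$. His Spine Realization Theorem says that these $\Gamma$-deformations give $W$ any spine compatible with its chains.

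A spine determines neither the diffeomorphism type of $W$ nor its position in $N$. That theorem therefore leaves open whether two given decompositions can be deformed into each other. We show that if their chains agree, then a $\Gamma$-deformation of $M$ followed by a deformation of $W$ takes one to the other, up to smooth isotopy. So the linear invariants of [Q2] are complete for these moves. There is no hypothesis on $\pi$, and $N$ need not be orientable.

The main new ingredient is a uniqueness theorem for a single side. Deformations of $M$ are known to preserve the Andrews–Curtis class of its spine, together with the map to $N$. We prove that they preserve nothing else. To do so we fix a handle decomposition of $N$ and describe dual decompositions by systems of disks in the boundary of its 1-skeleton. Up to deformation, such a system is determined by the words that the attaching circles spell as they cross the disks. Whitehead's description of relative $\pi_2$ reduces these words to homotopy classes, and Cerf theory removes the dependence on the handle decomposition.

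We know of no earlier uniqueness theorem for these moves, but several of the ideas have precedents. The disk systems are Akbulut's dotted circles [A], which Lickorish [L] used to split the 4-sphere. The one local move we need is a form of the delta move, or Borromean surgery. Murakami–Nakanishi [MN] and Matveev [M] classified links and 3-manifolds under that move, and [FSTY] studies it in the complement of a trivial link. Habiro's refined Kirby calculus [H] is close in spirit, in that it replaces algebraically trivial sequences of handle slides by cancelling pairs. The invariant in Section 6 is an analog of the Blanchfield form, which is preserved by the null move of Garoufalidis–Rozansky [GR].

Section 2 states the results. Section 3 describes the moves and proves the lemma on words. Section 4 constructs a model decomposition from homotopy data and shows that it is well defined. The classification theorems are proved in Section 5, and Section 6 shows that they are sharp.

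## 2. Classification

Fix $N$ and an epimorphism $\Gamma\to\pi$, with $\Gamma$ finitely generated. Base points are suppressed in the statements. The $\Gamma$-deformations of $M$ are recalled in Section 3. A *deformation of $M$* is the case $\Gamma=\pi$, and a *deformation of $W$* is the same with the sides exchanged. Smooth ambient isotopies count as moves.

**2.1 Theorem ($\Gamma$-Chain Classification).** *For $\Gamma$-decompositions $M\cup W$ and $M'\cup W'$ of $N$ the following are equivalent.*

1. *There is a simple chain equivalence $C_*(W';\mathbb Z[\Gamma])\to C_*(W;\mathbb Z[\Gamma])$ whose $\mathbb Z[\pi]$ reduction commutes, up to chain homotopy, with the inclusions into $C_*(N;\mathbb Z[\pi])$.*
2. *A $\Gamma$-deformation of $M$, followed by a deformation of $W$, takes $M\cup W$ to $M'\cup W'$ and respects the homomorphisms to $\Gamma$.*
3. *Some finite sequence of deformations of these two kinds does so.*

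A deformation of $W$ induces an isomorphism on $\pi_1W$, and this is how it carries the homomorphism to $\Gamma$. The chain complexes that occur are characterized in [Q2, 2.1].

A *2-deformation* of finite 2-complexes is a sequence of expansions and collapses of dimension $\le2$ and homotopies of attaching maps of 2-cells. Two complexes mapped to $N$ are *2-equivalent over $N$* if some 2-deformation between them commutes with the maps up to homotopy. Put $\Gamma_n(W)=\pi_1W/\ker(\pi_1W\to\Gamma)^{(n)}$, where the superscript denotes the $n$th derived subgroup. The result that 2.1 strengthens, and which is used in its proof, is the following.

**Realization Theorem** (Quinn [Q2, 2.2, 2.3]). *Let $M\cup W$ be a $\Gamma$-decomposition and $K\to N$ a finite 2-complex with a lift $\pi_1K\to\Gamma$. Suppose 2.1(1) holds with $K$ in place of $W'$. Then a $\Gamma$-deformation of $M$ gives $M_1\cup W_1$ with the spine of $W_1$ 2-equivalent to $K$ over $N$, compatibly with the homomorphisms to $\Gamma$. If the hypothesis holds with $\Gamma_n(W)$ in place of $\Gamma$, this can be done by a $\Gamma$ grope deformation of height $n+1$.*

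The compatibility with the maps to $N$ and to $\Gamma$ is established in [Q2, 5.3.1–5.3.2].

### 2.2 Spine Classification

The next theorem bridges the gap between spines and decompositions. Its proof does not use the Realization Theorem.

**Theorem.** *A deformation of $M$ takes $M\cup W$ to $M'\cup W'$ if and only if the spines of $M$ and $M'$ are 2-equivalent over $N$.*

**Refinement.** *The deformation can be chosen to induce the same isomorphism $\pi_1M\to\pi_1M'$ as a given 2-equivalence, and to use only surfaces of genus one.*

Every connected finite 2-complex mapping onto $\pi$ occurs as a spine, up to 2-deformation [Q1, 1.3]. So decompositions modulo deformation of $M$ correspond bijectively to such complexes modulo 2-equivalence over $N$.

### 2.3 $\Gamma_n$-Classification

A *homological $\Gamma_n$ equivalence* [Q2, 6.1] is an isomorphism $\Gamma_n(W)\cong\Gamma_n(W')$ over $\Gamma$, together with a chain equivalence as in 2.1(1) over this group. These are the equivalences that Quinn's solvable obstruction theory tries to construct. They have an exact geometric meaning.

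**Theorem.** *Two $\Gamma$-decompositions are homologically $\Gamma_n$ equivalent if and only if one is taken to the other by a $\Gamma$ grope deformation of $M$ of height $n+1$, followed by a deformation of $W$.*

### 2.4 Sharpness

When $\Gamma=\pi$, Theorem 2.2 says exactly when the deformation of $W$ can be omitted from 2.1. For every other $\Gamma$, no condition on spines is enough.

**Theorem.** *Suppose $\Gamma\to\pi$ has nontrivial kernel. Then $N$ has $\Gamma$-decompositions $M_n\cup W_n$, $n\ge0$, such that*

1. *the spines of all the $M_n$ are 2-equivalent over $N$;*
2. *the spines of all the $W_n$ are 2-equivalent over $N$, compatibly with $\Gamma$; and*
3. *no two of the decompositions are related by a $\Gamma$-deformation of $M$.*

### 2.5 The 4-sphere

**Corollary.** *Two dual decompositions of $S^4$ are related by deformations of both sides if and only if $H_1M\cong H_1M'$ and $H_1W\cong H_1W'$. A deformation of $M$ alone leads to the decomposition into hemispheres if and only if the spine of $M$ 2-deforms to a point.*

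Thus the stable Andrews–Curtis conjecture is equivalent to the assertion that every decomposition of $S^4$ with $M$ contractible can be made standard by deforming $M$.

## 3. Deformations

### 3.1 Handle moves

An *ambient structure* $\mathcal H=(P,L)$ is a handle decomposition of $N$, ordered by index. Here $P$ is the union of the 0- and 1-handles, and $L$ denotes both the 2-handles and their attaching link in $Y=\partial P$. We write $X=P\cup L$, and $Q$ for the complementary 1-handlebody. We record $P$ and $Q$ as submanifolds, and not the way they are cut into handles. Neither the moves nor the 2-equivalence classes of spines depend on that choice.

A dual decomposition is an ambient structure with $L$ divided into two sets. We write it $(P;B;A)$, where $M=P\cup B$, and $W$ is $Q$ together with the duals of $A$. The *handle moves* are:

- isotopy;
- slides of $B$ over $B$, of $A$ over $A$, and of $A$ over $B$;
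- birth or death of a cancelling 1–2 pair with its 2-handle in $B$ (a birth *in $M$*), or of a 2–3 pair with its 2-handle in $A$ (a birth *in $W$*).

These change $M$ and $W$ only by isotopy.

Let $G=\pi_1Y=\pi_1P$. A 2-handle with an orientation and a base path has a *class* in $\pi_2(N,P)$. Sliding it over a handle $h$ multiplies its class by $(g\cdot[h])^{\pm1}$, where $g\in G$ is the class of the band. Every $g$ and both signs occur.

Since $\pi_2P=0$, the group $\pi_2(N,P)$ is an extension of $\ker(G\to\pi)$ by $\pi_2N$. We will use the following consequence.

$(*)$ If $P^+$ is $P$ with extra 1-handles, then an element of $\pi_2(N,P^+)$ whose boundary lies in $G$ comes from $\pi_2(N,P)$.

### 3.2 The surface move

We recall [Q2, 3.1–3.4]. The data is an orientable surface $\Sigma$ with one boundary circle, with disks (*caps*) attached along a standard hyperbolic basis of curves, all embedded in $Y$. The surface misses $B$ and meets $A$ in one point, on a component $A_i$. The caps miss $A$. For a $\Gamma$-move, $\Sigma$ must lift to the $\Gamma$ cover of $W$. When $\Gamma=\pi$ the caps make this automatic. A *$\Gamma$-deformation of $M$* is a sequence of such moves and handle moves.

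Surgery on one cap of each dual pair turns $\Sigma$ into a disk. This disk meets $B$ in pairs of adjacent points of opposite sign. The move slides $B$ over $A_i$ at each of these points, along arcs in the disk. The capped surface has a ball neighborhood, so the two slides of each pair cancel in $\pi_2(N,P)$. Hence a deformation of $M$ gives a 2-equivalence of spines of $M$ over $N$.

To see the move from $W$, let $\Sigma_0$ be $\Sigma$ with a small disk around $A_i$ removed. One boundary circle of $\Sigma_0$ is the framed attaching circle of the dual of $A_i$. Surgery on the caps turns $\Sigma_0$ into an annulus, and the move is the isotopy of that attaching circle across this annulus, in $\partial(P\cup A)$. The handle ends up attached along the other boundary circle of $\Sigma_0$, with the framing $\Sigma_0$ gives it. A $\Gamma$-deformation carries along the homomorphism to $\Gamma$ and induces a chain equivalence as in 2.1(1).

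### 3.3 Carvings

A *disk system* $\Delta$ for $\mathcal H=(P,L)$ is a finite set of disjoint disks $\Delta_i\subset Y$, transverse to $L$, whose boundary $T$ misses $L$. Push the disks into $P$ and remove tubular neighborhoods of them. What remains is a 1-handlebody $P_\Delta$, whose boundary is the 0-surgery of $Y$ along $T$. The removed neighborhoods are 2-handles $A_\Delta$, attached to $P_\Delta$ along the cores of the surgery solid tori.

The *carving* is the decomposition
$$\mathcal H_\Delta=(P_\Delta;\,L;\,A_\Delta).$$
So $T$ is a set of dotted circles for $M$, while $W$ is $Q$ with 2-handles attached along $T\subset Y-L\subset\partial Q$. The following change a carving by handle moves:

- an isotopy of $\Delta$ during which $T$ misses $L$;
- an isotopy of $\mathcal H$ that carries $\Delta$ along;
- a slide of $L$ over $L$ along a band that misses $T$.

### 3.4 Passes

Suppose $\Delta_i=\Delta_i\times\{0\}$ has a neighborhood $D\times[-1,1]$ missing the other disks, where $D$ is a slightly larger disk. Suppose $L$ meets this neighborhood in vertical arcs through the interior of $\Delta_i$ and in one horizontal arc $\ell\times\{1/4\}$, where $\ell$ is a chord of $D$ cutting $\Delta_i$ in two. A *pass* replaces $\Delta_i\times\{0\}$ by $\Delta_i\times\{1/2\}$. The inverse of a pass is a pass.

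**Lemma.** *A pass changes the carving by a surface move of genus one.*

*Proof.* The annulus $\partial\Delta_i\times[0,1/2]$ meets $L$ in two points of the horizontal arc. Tube it along the segment between them. This gives an orientable genus one surface $\Sigma_0$ disjoint from $L$.

One cap is a meridian disk of the tube. The other is $\delta\times\{1/4\}$, trimmed back to the tube, where $\delta$ is one of the two halves of $\Delta_i$. Their boundaries meet once, they are otherwise disjoint from each other and from $\Sigma_0$, and they miss $T$.

The surface leaves $\partial\Delta_i$ in the 0-framing, so it closes up across a meridian disk of the surgery solid torus. The resulting $\Sigma\subset\partial P_\Delta$ meets $A_\Delta$ once, and we have the data of 3.2. Surgery on the first cap returns the original annulus. The move is therefore the isotopy across that annulus in $\partial(P_\Delta\cup A_\Delta)=Y$, which is the pass. ∎

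We write $\sim$ for the equivalence relation generated by handle moves and passes. Decompositions related by $\sim$ are related by a deformation of $M$.

### 3.5 Words

Fix an orientation and a base path for each component $L_j$, and let $r_j\in G$ be its class. Given a disk system, choose a coorientation and a base path for each disk. We keep base paths from crossing the disks; this does not restrict their homotopy classes in $Y$. Then
$$\widetilde G=\pi_1(Y-T)=G*F(t_1,\dots,t_m),$$
where $G=\pi_1(Y-\Delta)$ and $t_i$ is a meridian of $\partial\Delta_i$. Let $\varepsilon:\widetilde G\to G$ be the map killing the $t_i$.

The *word* $w_j\in\widetilde G$ is the class of $L_j$, so $\varepsilon(w_j)=r_j$. It is the product of a *sequence*
$$g_0,\ t_{i_1}^{\pm1},\ g_1,\ \dots,\ t_{i_q}^{\pm1},\ g_q .$$
There is one letter $t_i^{\pm1}$ for each point of $L_j\cap\Delta$. The $g$'s are the classes of the intervening segments, closed up through the disks and base paths.

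**3.6 Word Lemma.** *If two disk systems $\Delta,\Delta'$ for $\mathcal H$ have the same number of disks and the same words, then $\mathcal H_\Delta\sim\mathcal H_{\Delta'}$.*

*Proof.* **Match the sequences.** Pushing a finger of the interior of $\Delta_i$ through $L_j$ replaces a term $g$ by
$$g',\ t_i^{\pm1},\ 1,\ t_i^{\mp1},\ g'',\qquad g'g''=g.$$
The finger can follow any homotopy class of arcs and leave from either side of the disk, so every such expansion is realized.

Two sequences with the same product have a common expansion. Indeed, both are expansions of the normal form in the free product. If a term $g$ of the normal form has become a block $\alpha$ in one and $\alpha'$ in the other, use the block $\alpha g^{-1}\alpha'$. So we may assume the sequences for $\Delta$ and $\Delta'$ are equal.

After an isotopy preserving $L$, the two systems then meet $L$ in the same points $p$, with the same disk labels and the same cooriented tangent planes. Parametrize them by embeddings $\phi_0,\phi_1:\coprod D^2\to Y$ with $\phi_0(z_p)=\phi_1(z_p)=p$. Choose the points $z_p$ to lie on a diameter of each disk, and let $\Theta$ be the union of these diameters.

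**Fix the intersection points.** Ignoring $L$, there is an isotopy $\phi_s$ from $\phi_0$ to $\phi_1$ that respects coorientations. It shrinks each disk, moves it back along its base path and out along the base path of its partner, and expands it. It may be necessary first to compose a component of $\phi_1$ with reflection in the diameter.

Each $z_p$ traces a loop at $p$, and this loop is null-homotopic. To see this, go from the base point to $p$ along $L_j$ and return through the disk and its base path. The class of this loop in $G$ is the product of the $g$'s preceding $p$ in the sequence, so it is the same for both systems.

Let $\mathcal C$ be the space of configurations of distinct labelled points of $Y$, each with a cooriented tangent plane. Since $S^2$ is simply connected and the diagonals have codimension 3, $\pi_1\mathcal C$ is a product of copies of $G$, one for each point. So $\phi_s$ gives a null-homotopic loop in $\mathcal C$. Evaluation from the space of embeddings to $\mathcal C$ is a fibration [P]. We may therefore change $\phi_s$, keeping its ends fixed, so that $\phi_s(z_p)=p$ with constant tangent plane. By compactness there is a neighborhood of $z_p$ whose image meets $L$ only at $p$, for all $s$.

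**Make the disks thin.** Let $\Theta_\eta$ be a band of width $\eta$ around $\Theta$. For $s=0,1$, shrinking the disks to $\phi_s(\Theta_\eta)$ keeps their boundaries off $L$.

Perturb $\phi_s$ away from the $z_p$. Apart from the points $p$, the arcs $\phi_s(\Theta)$ then meet $L$ at only finitely many times, each time in one generic crossing. If $\eta$ is small and $s$ lies outside short intervals around these times, $\phi_s(\Theta_\eta)$ meets $L$ only at the points $p$. For these $s$ the carving changes by isotopy.

Near an exceptional time, one thin band moves across one strand of $L$. Rotate the band about its core near the crossing until it is parallel to the strand. This is done, and afterwards undone, inside a thin tube around the core while that part of the tube misses $L$. The crossing is then a pass, with the strand as its chord. ∎

## 4. Models

### 4.1 Definition

Let $\mathcal H=(P,L)$. Extra 2-handles $U_k\subset Q$, attached in $Y-L$, are *trivial over $X$* if their attaching circles bound disjoint disks $d_k\subset\partial X$, and their cores are jointly isotopic rel boundary in $Q$ to the push-ins of these disks. Removing such handles from $Q$ leaves a 1-handlebody. So $(P;U;L)$ is a dual decomposition, which we call a *model on $\mathcal H$*. The handles are *standard* if the $d_k$ are fixed small disks in $Y-L$ near the base point.

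An isotopy of the link $U$ in $\partial X$ is a sequence of isotopies in $Y-L$ and slides of $U$ over $L$. It carries the disks along, so it preserves triviality. The translates of the classes of $L$ generate $\pi_2(N,P)$. Starting from standard handles, we therefore obtain a model whose handles have any prescribed tuple of classes $c=(c_k)$.

Trivial handles placed on the $A$ side can always be removed by handle moves. We shrink them along their disks and then cancel them in $W$.

**4.2 Proposition (Uniqueness of models).** *Two models on $\mathcal H$ with the same tuple $c$ are related by $\sim$.*

*Proof.* We convert both models to carvings of one ambient structure and then make the words agree. Primes refer to the second model.

**4.2.1 Match the disks.** The disk $d_k$ defines a class $\hat c_k\in\pi_2(X,P)$ that maps to $c_k$. The kernel of $\pi_2(X,P)\to\pi_2(N,P)$ is generated by the translates of the attaching spheres of the 3-handles. Each of these spheres bounds a ball in $Q$.

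Fix such a translate and an index $k$. The disks can be shrunk and dragged along arbitrary paths in $\partial X$. Applying the inverse of this isotopy to the ball, we arrange that the ball misses all the disks and their push-ins, and that a short arc from $d_k$ to its boundary sphere gives the chosen translate.

Tube $d_k$ to the sphere along this arc. Approaching the sphere from the two sides gives the two signs. The new push-in is isotopic to the old one across the ball, so the new disks also show that $U$ is trivial. We may thus assume $\hat c_k=\hat c'_k$ for all $k$.

**4.2.2 Convert to a carving.** Let $\mathcal H^U=(P,L\cup U)$, and let $\Delta$ consist of a small meridian disk for each $L_j$. The push-in of this disk is properly isotopic in $X$ to the cocore of $L_j$, by an isotopy supported near that handle. This identifies the model with the result of cancelling each $L_j$ against the 1-handle $t_j$ in the carving $\mathcal H^U_\Delta$. So the model and the carving differ by handle moves.

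With suitable base paths, $L_j$ has word $w_j=t_jr_j$ and $U_k$ has word $\partial c_k\in G$. Note that $\widetilde G=G*F(w_j)$. The normal closure $J$ of the $w_j$ is therefore free on the elements $gw_jg^{-1}$, $g\in G$.

Whitehead's theorem [W] says that $\pi_2(X,P)$ is the free crossed module on the 2-handles. That is, $gw_jg^{-1}\mapsto g\cdot[L_j]$ defines an epimorphism $J\to\pi_2(X,P)$, whose kernel is normally generated by the elements
$$aba^{-1}\cdot\varepsilon(a)\,b^{-1}\varepsilon(a)^{-1},\qquad a,b\in J.$$
Such an element is a conjugate of the commutator $[\varepsilon(a)^{-1}a,\,b]$. Hence
$$\ker\bigl(J\to\pi_2(X,P)\bigr)\subset[J,\ker\varepsilon].\tag{1}$$

**4.2.3 Lift slides to the carving.** Consider a slide of $U_k$ over $L_j$ along a band of class $g\in G$, and choose any $\tilde g\in\widetilde G$ with $\varepsilon(\tilde g)=g$. We can isotope $\Delta$, keeping $T$ off the link and the words unchanged, so that the band misses $T$ and has class $\tilde g$ in $\pi_1(Y-T)$.

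Indeed, pushing a thin tongue of $\Delta_i$ across the band inserts $ht_i^{\pm1}h^{-1}$ at that point of its class, for any $h\in G$ we wish. These elements generate the normal subgroup $\ker\varepsilon$.

The slide is now a handle move of the carving. It multiplies the word of $U_k$ on the right by $\tilde gw_j^{\pm1}\tilde g^{-1}$. Isotopies of the link carry $\Delta$ along and do not change words.

**4.2.4 Standardize.** Shrink the circles $U_k$ along the $d_k$, and move the resulting small circles back along their base paths. By triviality, this takes $\mathcal H^U$ to the structure $\mathcal H^+$ consisting of $\mathcal H$ and standard handles. This structure is the same for both models.

Lift each slide in the process with $\tilde g=g$. We get a disk system for $\mathcal H^+$ whose carving differs from the first model by handle moves. Its words are $w_j$ on $L_j$, and $(\partial c_k)\,\omega_k$ on $U_k$, for some $\omega_k\in J$.

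The same slides multiply $\hat c_k$ by the image of $\omega_k$, and they end with the trivial class. So $\omega_k$ maps to $\hat c_k^{-1}$. The corresponding element $\omega'_k$ for the second model has the same image. By (1),
$$\omega_k^{-1}\omega'_k\in[J,\ker\varepsilon].$$

**4.2.5 Remove the difference.** Every element of $[J,\ker\varepsilon]$ is a product of elements
$$\bigl(a\,w_j^{\pm1}a^{-1}\bigr)\bigl(\tau a\,w_j^{\mp1}a^{-1}\tau^{-1}\bigr),\qquad a\in\widetilde G,\ \tau\in\ker\varepsilon,\tag{2}$$
because this set is closed under conjugation and inversion.

Slide $U_k$ over $L_j$ along a band of class $\varepsilon(a)$, lifted to $a$ as in 4.2.3. Then do the inverse slide, which has the same class and the opposite sign, but lift it to $\tau a$. The ambient structure returns to $\mathcal H^+$, while the word of $U_k$ is multiplied by (2).

Repeating this changes each $\omega_k$ to $\omega_k'$. The two disk systems for $\mathcal H^+$ now have the same words, and Lemma 3.6 completes the proof. ∎

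We write $\Psi(\mathcal H,c)$ for the $\sim$ class of the models on $\mathcal H$ with tuple $c$.

**4.3 Proposition (Change of data).**

1. *A decomposition $(P;B;A)$ lies in $\Psi((P,B\cup A),c)$, where $c$ is the tuple of classes of $B$.*
2. *$\Psi(\mathcal H,c)$ is unchanged if the entries of $c$ are permuted, inverted or translated by $G$, or if one entry is multiplied by a translate of another.*
3. *$\Psi(\mathcal H,c)$ is unchanged if $\mathcal H$ is changed by a slide of 2-handles or by the birth of a 2–3 pair.*
4. *Let $\mathcal H'=(P\cup y,\,L\cup E)$ come from $\mathcal H$ by the birth of a 1–2 pair $(y,E)$. If $e\in\pi_2(N,P\cup y)$ has $\partial e\in yG$, then $\Psi(\mathcal H',(c,e))=\Psi(\mathcal H,c)$.*

*Proof.* (1) Let $U$ consist of parallel copies of the handles $B$. These are trivial over $P\cup B\cup A$, so $(P;U;B\cup A)$ is a model with tuple $c$. A half turn in the normal disks exchanges $U$ and $B$, so this model is isotopic to $(P;B;U\cup A)$. Now remove the trivial handles $U$ from the $A$ side, as in 4.1.

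(2) The first three operations change only labels, orientations and base paths. For the last, slide $U_k$ over $U_l$ along a band of the required class.

If the band crosses one of the disks $d$, push it off over the boundary of that disk, along an arc missing the belt circles of $L$. This takes place in $Y-L$, so it does not change the class of the band in $G$. Once the band misses the disks, the new $U_k$ is trivial, with disk the band sum of $d_k$ and a parallel copy of $d_l$. So this handle move in $M$ produces another model.

(3) Choose a model that misses the band of the slide, or the small ball in which the birth occurs. The operation is then a handle move in $W$, and the result is a model on the new structure with the same tuple.

(4) By $(*)$ we have $e=[E]\,e_0$ with $e_0\in\pi_2(N,P)$. Choose a model $(P;U\cup V_0;L)$ with tuple $(c,e_0)$, away from the birth. Then $(P;U;L)$ represents $\Psi(\mathcal H,c)$. Introduce the pair $(y,E)$ and slide $V_0$ once over $E$, to get a handle $V$ of class $e$. The decomposition
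$$(P\cup y;\ U\cup V;\ L\cup E)$$
is a model representing $\Psi(\mathcal H',(c,e))$.

In this model $V$ runs geometrically once over $y$, so they cancel in $M$. Also the belt circle of $E$ meets the disk of $V$ exactly once. That disk, closed up with a core of $V$, is the belt sphere of a 1-handle of $W$. So the dual of $E$ cancels this 1-handle in $W$.

The two cancellations leave $(P\cup y\cup V;\,U;\,L)$. Since $U$ and $L$ miss $y$ and $V$, an isotopy absorbing $y\cup V$ into $P$ gives $(P;U;L)$. ∎

## 5. Proofs of classification

We prove Theorem 2.2 first. Necessity was noted in 3.2. For sufficiency, suppose the spines of $(P;B;A)$ and $(P';B';A')$ are 2-equivalent over $N$.

### 5.1 Align 1-skeleta

A 2-complex mapped to $N$, with 1-skeleton $Z$, has a class in $\pi_2(N,Z)$ for each 2-cell. Follow these classes through the given 2-deformation.

- A 1-dimensional expansion changes nothing.
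- A homotopy of an attaching map multiplies the class of that cell by translates of the other classes and their inverses.
- A 2-dimensional expansion adds a free generator and a class with that generator as boundary. After using the new cell to contract the image of the generator in $N$, this is the effect of a birth.

Births commute with the other operations. So we can replace each 2-dimensional collapse by a birth in $M'$, and do all births first. The multiplications are then realized by slides in $M$.

After these handle moves there is an isomorphism $\pi_1P\to\pi_1P'$ inducing the given isomorphism $\pi_1M\to\pi_1M'$. There is also a homotopy in $N$, between wedges of circles representing corresponding bases, that carries the classes of $B$ to those of $B'$.

We may take $P$ and $P'$ to be regular neighborhoods of these wedges. In a 4-manifold a homotopy of embedded graphs can be deformed, rel ends, to an isotopy. We may therefore assume that $P=P'$, and that $B$ and $B'$ have the same tuple $c$ in $\pi_2(N,P)$.

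### 5.2 Follow a Cerf path

Put $\mathcal H=(P,B\cup A)$ and $\mathcal H'=(P,B'\cup A')$. By 4.3(1) it suffices to show that $\Psi(\mathcal H,c)=\Psi(\mathcal H',c)$.

Cerf's theorem ([C]; see [GS, 4.2.12]) says that any two ordered handle decompositions of $(N-\operatorname{int}P,\partial P)$ are related by isotopies, slides, and births and deaths of cancelling pairs. With the convention of 3.1 we get a sequence of structures $\mathcal H_i=(P_i,L_i)$ from $\mathcal H$ to $\mathcal H'$, with $P\subset P_i$. Each step is an isotopy fixing $P$, a slide of 2-handles, or a birth or death of a 1–2 or 2–3 pair.

The group $G$ is a free factor of $\pi_1P_i$. Let $y_1,\dots,y_m$ be a basis of a complementary factor. Call a tuple $e_1,\dots,e_m$ in $\pi_2(N,P_i)$ *adapted* to this basis if $\partial e_l\in y_lG$ for each $l$.

**Lemma.** *A tuple adapted to one such basis can be adapted to any other by the operations of 4.3(2).*

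*Proof.* Nielsen reduction [LS, I.2], which need not alter generators of length one, relates the two bases by permutations and the substitutions
$$y_1\mapsto y_1g\ \ (g\in G),\qquad y_1\mapsto y_1^{-1},\qquad y_1\mapsto y_1y_2 .$$
Write $\partial e_l=y_lv_l$. The first substitution needs no change in the tuple. For the second, replace $e_1$ by $v_1\cdot e_1^{-1}$, which has boundary $y_1^{-1}v_1^{-1}$. For the third, replace $e_1$ by $e_1(v_1^{-1}\cdot e_2)$, which has boundary $y_1y_2v_2v_1$. ∎

Starting with the empty tuple, we now choose adapted tuples $e^i$ so that $\Psi(\mathcal H_i,(c,e^i))$ is constant.

- At an isotopy, carry the tuple along.
- At a slide or a 2–3 pair, keep the tuple and use 4.3(3).
- At the birth of a 1–2 pair $(y,E)$, append $[E]$ and use 4.3(4).
- At the death of a 1–2 pair we have $P_i=P_{i+1}\cup y$. Use the lemma and 4.3(2) to adapt $e^i$ to a basis consisting of $y$ and a basis for $P_{i+1}$. By $(*)$, every entry except the one belonging to $y$ comes from $\pi_2(N,P_{i+1})$. Delete that entry and use 4.3(4).

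At the end the 1-skeleton is $P$ again, so the tuple is empty. Thus $\Psi(\mathcal H,c)=\Psi(\mathcal H',c)$, which proves Theorem 2.2.

For the Refinement, the only surface moves used were passes, which have genus one. Also, every move after 5.1 leaves a core graph of $P$ fixed inside the 1-handlebody of $M$. This graph carries $\pi_1M$ and $\pi_1M'$, so the induced isomorphism is the one arranged in 5.1. ∎

### 5.3 Proofs of 2.1, 2.3 and 2.5

*Proof of 2.1.* Assume (1), and apply the Realization Theorem with $K$ the spine of $W'$. A $\Gamma$-deformation of $M$ gives $M_1\cup W_1$, where the spines of $W_1$ and $W'$ are 2-equivalent over $N$, compatibly with $\Gamma$. Theorem 2.2, with the sides exchanged, gives a deformation of $W_1$ ending at $M'\cup W'$. By the Refinement it respects the homomorphisms to $\Gamma$. This proves (2), and (2) implies (3).

A $\Gamma$-deformation of $M$ gives a chain equivalence as in (1), by 3.2. So does a deformation of $W$, since it changes the spine of $W$ by a 2-equivalence over $N$. Hence (3) implies (1). ∎

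*Proof of 2.3.* A homological $\Gamma_n$ equivalence supplies a lift $\pi_1W'\to\Gamma_n(W)$ and the chain hypothesis over that group. Argue as for 2.1, using the last sentence of the Realization Theorem.

Conversely, a grope deformation of height $n+1$ is a $\Gamma_n(W)$-deformation [Q2, 3.6]. It changes attaching circles by elements of the $(n+1)$st derived subgroup of $\ker(\pi_1Q\to\Gamma)$, so it preserves the group $\Gamma_n(W)$ as well as the chains over it. A deformation of $W$ also preserves both. ∎

*Proof of 2.5.* Over $\mathbb Z$, a finite free complex is determined up to simple equivalence by its homology. A chain map $C_*(W)\to C_*(S^4)$ is determined up to homotopy by its effect on $H_0$. The group $H_2W$ is free, and $H_1M\cong H^2W$ by Alexander duality. So the pair $(H_1M,H_1W)$ is equivalent to the data of 2.1(1) with $\Gamma=1$.

The second statement follows from 2.2, because every map of a 2-complex to $S^4$ is null-homotopic. ∎

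## 6. The intersection form

Bilinear invariants were set aside in [Q2]. They account for the second kind of deformation in Theorem 2.1.

**6.1 Lemma.** *A $\Gamma$-deformation of $M$ preserves the isomorphism class of the $\mathbb Z[\Gamma]$-valued intersection form $\lambda$ on $H_2(W;\mathbb Z[\Gamma])$.*

*Proof.* Handle moves do not change $W$. Suppose a surface move replaces the handle $h$ of $W$ by $h'$, giving $W'$. Let $V$ be the abstract handlebody obtained from $Q$ by attaching both $h$ and $h'$, together with the other 2-handles of $W$.

The surface $\Sigma_0$ misses the other attaching circles and induces the framings of $h$ and $h'$. With parallel copies of the two cores it therefore forms a closed surface in $\partial V$. This surface lifts to the $\Gamma$ cover. Its class $\sigma$ comes from the boundary, so it pairs trivially with everything.

For suitable lifts and orientations, $\sigma=h-h'$ as a cellular chain. With $\mathbb Z[\Gamma]$ coefficients this gives
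$$H_2(V)=H_2(W)\oplus\mathbb Z[\Gamma]\sigma=H_2(W')\oplus\mathbb Z[\Gamma]\sigma .$$
Both forms are thus isomorphic to the form on $H_2(V)/\mathbb Z[\Gamma]\sigma$. ∎

### 6.2 Proof of 2.4

Choose $a\ne1$ in the kernel of $\Gamma\to\pi$. The birth of a 2–3 pair in an ambient structure adds a free generator to $\pi_1Q$. This generator is the meridian of the new 2-handle, and it is trivial in $\pi$. Since $\Gamma$ is finitely generated, after enough births we have a structure $\mathcal H$ with an epimorphism $\pi_1Q\to\Gamma$ over $\pi$. We can arrange that the meridian of one small new handle $E$ maps to $a$. The rest of the construction takes place in a ball of $Y$ containing $E$ and no other part of $L$.

Take two arcs $\alpha_1,\alpha_2$ with their ends on $E$, parallel to disjoint short segments of $E$. Thicken each $\alpha_i$ to a narrow disk $\Delta_i$ that $E$ pierces once near each end, with opposite signs. The two intersections cancel, so the boundaries $T_1,T_2$ form an unlink split from $L$.

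Now choose a small ball, disjoint from $E$, that meets each $\alpha_i$ in one subarc. Inside it wind $\alpha_1$ around $\alpha_2$ a total of $n$ times. Carry the disks along so that each one, considered alone, is unchanged up to isotopy. Let $M_n\cup W_n$ be the carving along the resulting disks.

The words do not depend on $n$, so 2.4(1) follows from Lemma 3.6 and 3.2. The winding changes the circles $T_i$ by a homotopy in $Y-L\subset\partial Q$, and the disks follow this homotopy in $Y$. This gives 2.4(2). It also shows that $W_n\simeq Q\vee S^2\vee S^2$. So $W_n$ inherits the homomorphism to $\Gamma$, and $H_2(W_n;\mathbb Z[\Gamma])$ is free on two spheres $S_1,S_2$.

Each $T_i$ alone is a 0-framed unknot in $\partial Q$, so $\lambda(S_i,S_i)=0$. Undoing one turn of the winding takes four crossing changes between $T_1$ and $T_2$, one for each pair of edges of the two disks. The two edges of $\Delta_i$ have opposite orientations. They are joined along $T_i$ by an arc that goes once around $E$, so their lifts to the $\Gamma$ cover differ by $a^{\pm1}$. The four crossings therefore contribute $\pm a^k(1-a)^2$, for some integer $k$. All the turns lie in one ball and contribute equally, so
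$$\lambda(S_1,S_2)=\pm\,n\,a^k(1-a)^2 .$$

The greatest common divisor of the integer coefficients of all values of $\lambda$ is thus $2n$ if $a^2=1$, and $n$ otherwise. This number is an isomorphism invariant of the form, so Lemma 6.1 gives 2.4(3). ∎

### 6.3 Limitations

For $\Gamma\ne\pi$ we have not classified decompositions under $\Gamma$-deformations of $M$ alone. The spine of $M$, the chains of $W$ and the form $\lambda$ are all invariants, but we do not claim that together they are complete. We have also treated only closed $N$, and not the relative setting of [Q2, §5].
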